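\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\fn}[1]{\|#1\|_{*}}
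\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\title{Faster Algorithms for Sparse PCA up to the Spectral Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to recover a unit vector with $k=\rho n$ nonzero entries, planted in an $n$-dimensional Wigner or Wishart matrix, when the signal-to-noise ratio $\hat\lambda$ is at most the spectral threshold $1$. Ding, Kunisky, Wein and Bandeira gave an algorithm with runtime roughly $\exp(\rho^2n/\hat\lambda^2)$, and later work has improved the logarithmic factors in this exponent. We show that near the threshold the exponent can be multiplied by $(1-\hat\lambda+\rho^2)^2$. In particular, for $\sqrt n\ll k\le n^{5/6-\delta}$, recovery is possible in polynomial time at the threshold and up to a distance $\sqrt n/k$ below it. For larger $k$, time $\exp(\tilde O(k^6/n^5))$ suffices at the threshold. The algorithm needs no assumption on the sizes of the nonzero entries. In the Wigner model we also prove a matching low-degree lower bound for all $0<\hat\lambda\le1$. It holds for a class larger than the usual one: polynomials in the eigenvectors whose coefficients are arbitrary functions of the eigenvalues.
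\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spiked Matrix Models}

Let $x\in\RR^n$ be an unknown unit vector. We consider two standard ways of hiding it in noise.
\begin{itemize}
\item \textbf{Spiked Wigner model.} The data is $Y=W+\lambda xx^\top$, where $W$ is a GOE matrix: it is symmetric, with independent centered Gaussian entries of variance $1/n$ above the diagonal and $2/n$ on it.
\item \textbf{Spiked Wishart model.} The data is the sample covariance matrix $Y$ of $N$ independent samples from $\sN(0,\Sigma)$, where $\Sigma=I+\beta xx^\top$. Thus $Y=\Sigma^{1/2}W\Sigma^{1/2}$ for a null sample covariance matrix $W$. We assume that $\gamma=n/N$ is bounded away from $0$ and $\infty$.
\end{itemize}
The signal-to-noise ratio $\hat\lambda$ is $\lambda$ in the first model and $\beta/\sqrt\gamma$ in the second. The goal is to estimate $x$ up to sign.

\subsection{Principal Component Analysis}

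The spectrum of $W$ has upper edge $E_+=2$ (Wigner) or $E_+=(1+\sqrt\gamma)^2$ (Wishart). For fixed $\hat\lambda>1$ an eigenvalue of $Y$ separates from this edge, and its eigenvector is correlated with $x$. For $\hat\lambda\le1$ the correlation tends to zero \cite{BBP,Paul,BGN}. This is the spectral, or BBP, threshold.

\subsection{Sparse PCA}

Suppose that $x$ has at most $k=\rho n$ nonzero entries. For constant $\hat\lambda<1$, thresholding methods recover $x$ in polynomial time when $k\lesssim\sqrt n$ \cite{JL,DM}. For larger $k$, Ding, Kunisky, Wein and Bandeira \cite{DKWB} recover a spike with entries of comparable size in time $n^{O(\ell)}$, where $\ell=\lceil\hat\lambda^{-2}\rho^2n\log n\rceil$. Holtzman, Soffer and Vilenchik \cite{HSV} obtained essentially the same tradeoff independently. The best bound we know of is due to Novikov \cite{Nov}, who treats arbitrary sparse vectors with
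\begin{equation}\label{eq:nov}
\ell=\big\lceil\hat\lambda^{-2}\rho^2n\log(e/\hat\lambda)\big\rceil .
\end{equation}
For $\hat\lambda$ bounded away from $1$, low-degree lower bounds suggest that this is optimal up to logarithmic factors \cite{DKWB,dKNS,CdO}.

None of these runtimes improves as $\hat\lambda\to1$. At $\hat\lambda=1$ they are still $\exp(\tilde\Theta(k^2/n))$, although the problem is easy at $\hat\lambda=1.01$. Sharp low-degree thresholds for estimation have recently been found for priors that do not depend on $n$ \cite{SW,FJSW}, but those results do not address a vanishing $\rho$.

\subsection{Our Contributions}

For $0<\hat\lambda\le1$, put
\begin{equation}\label{eq:lstar}
\ell^*=\frac{(1-\hat\lambda+\rho^2)^2}{\hat\lambda^2}\,\rho^2n\log(e/\hat\lambda),
\qquad D^*=\ell^*\log(e/\hat\lambda).
\end{equation}
\begin{itemize}
\item \textbf{Algorithms.} For $\hat\lambda$ near $1$, we recover any $k$-sparse spike in time $n^{O(1+\ell^*)}$ in both models (Theorem~\ref{thm:alg}). Combined with \eqref{eq:nov}, this gives the runtime $n^{O(1+\ell^*)}$ on the whole range $0<\hat\lambda\le1$ (Corollary~\ref{cor:all}).
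\item \textbf{Lower bounds.} In the Wigner model, for all $0<\lambda\le1$, polynomials of degree $cD^*$ in the eigenvectors cannot tell a sparse spike from a dense one, even if their coefficients are arbitrary functions of the eigenvalues (Theorem~\ref{thm:low}).
\end{itemize}
For example, let $k=n^{3/4}$ and $\hat\lambda=1-n^{-1/4}$. The previous runtime is $\exp(n^{1/2+o(1)})$, and ours is polynomial. At $\hat\lambda=1$ we have $\ell^*=k^6/n^5$, so the polynomial-time regime extends from $k\approx n^{1/2}$ to $k\approx n^{5/6}$, and the lower bound indicates that it ends there.

The algorithm starts from the following observation. If $|1-\hat\lambda|\le\eps$, then the $O(\eps^3n)$ eigenvectors nearest the edge carry a fraction of order $\eps$ of the mass of $x$, far more than a random subspace of that dimension would. Their span therefore contains a vector with a small sparse component. We find this vector by a power iteration on polynomials of degree $O(1+\eps^2\rho^2n)$. We then improve it by repeatedly doubling $\eps$, which works once $\eps\gtrsim\rho^2$.

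Several ingredients are borrowed. Fourth-moment methods for sparse vectors in a subspace appear in \cite{HSSS,MW}, and with subexponential runtime in \cite{GHR}. Our iteration is a relative of the Kikuchi and bosonic algorithms for tensor PCA \cite{WEM,Has}, for which tradeoffs without logarithmic losses were proved in \cite{KX,Li}. Guessing a few coordinates is the idea of \cite{AKS,DKWB,Nov}. The doubling step is a form of FastICA \cite{Hyv}. Amplifying a small success probability by adding fresh noise is in the spirit of \cite{NW}. Harmonic decompositions were used for lower bounds in \cite{JKMS}, and the overlap scale $n^{-1/3}$ behind Lemma~\ref{lem:B} is that of the critical spherical spin glass (see \cite{DH}).

\begin{remark}[What is not proved]
For fixed $\hat\lambda<1$ we improve \eqref{eq:nov} only by the constant factor $(1-\hat\lambda)^2$; the lower bounds suggest that no polynomial gain in the exponent is possible there. Our lower bound concerns a testing problem and a restricted class of statistics, so it is evidence for optimality and not a lower bound on time. We prove it only in the Wigner model. Finally, in the window $k=n^{5/6\pm o(1)}$ our exponent may exceed $1+\ell^*$ by a factor $n^{o(1)}$.
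\end{remark}

\subsection{Background on the Low-Degree Likelihood Ratio}

The low-degree method (see \cite{KWB}) projects a likelihood ratio onto the polynomials of degree at most $D$. If the projection has norm close to $1$, this is taken as evidence that testing requires time $\exp(\tilde\Omega(D))$. Near the threshold the method needs two adjustments. First, the spectrum alone may reveal that a spike is present without locating it, so we test a sparse spike against a dense spike of the same strength. Second, projecting onto the eigenvectors near the edge is cheap but has high degree in $Y$, so we allow all computations on the eigenvalues for free.

\begin{definition}
Write $Y=O\Lambda O^\top$, with the eigenvalues in decreasing order and uniformly random signs for the eigenvectors. A statistic $f(\Lambda,O)$ has \emph{eigenvector degree} at most $D$ if, for each $\Lambda$, it is a polynomial of degree at most $D$ in the entries of $O$.
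\end{definition}

A polynomial of degree $D$ in $Y$ has eigenvector degree at most $2D$. The entries of any matrix function of $Y$ have eigenvector degree at most $2$.

\paragraph{Organization.} Section~\ref{sec:main} contains the algorithms and the theorems. The algorithms are analyzed in Section~\ref{sec:alg}, and the lower bound is proved in Section~\ref{sec:low}.

\paragraph{Notation.} The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Throughout, $n$ is large. We write $P_V$ for the orthogonal projection onto $V$, $v_S$ for the restriction of $v$ to $S$, and $\He_j$ for the monic Hermite polynomials. Runtimes count operations on real numbers.

\section{Main Results}\label{sec:main}

\subsection{Recovery in the Wishart and Wigner Models}

The algorithm is the same in both models. Its subroutine searches for a non-Gaussian direction in a sample $a_1,\dots,a_n\in\RR^d$. For $G\subseteq[n]$, define a quartic form, and an operator on polynomials in $z\in\RR^d$, by
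\[
T_G(z)=\sum_{i\in G}\big(\la a_i,z\ra^4-6\la a_i,z\ra^2\|z\|^2+3\|z\|^4\big),
\qquad
\sK_G=\frac14\sum_{j=1}^d z_j\,(\partial_jT_G)(\partial).
\]
The operator $\sK_G$ differentiates three times and multiplies once, so it lowers degrees by $2$. Next, for a real symmetric $M$ with $\|M\|_F=1$ and for $s\in[0,1]$, put $\Xi=(\ii M-M^2)/4$, $J=(I+2s\Xi)^{-1}$, and
\[
w_s(a)=\det(J)^{1/2}\exp(s\,a^\top\Xi Ja),
\qquad
\Phi_s(a)=w_s(a)\,(Jaa^\top J-J).
\]
Here $\det(J)^{1/2}$ is the product of the principal square roots of the eigenvalues.

\begin{algo}[One trial]\label{alg:trial}
Input: a matrix with rows $a_1,\dots,a_n\in\RR^d$, and an integer $m$.
\begin{enumerate}
\item Choose a uniformly random $m$-set $S\subseteq[n]$ and unit vector $\xi\in\RR^S$. Let $v_0$ be the normalization of $\sum_{i\in S}\xi_ia_i$.
\item Independently place each $i\notin S$ in a set $R$ with probability $1/2$, and otherwise in a uniformly chosen one of the groups $G_1,\dots,G_{2m}$.
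\item Set $f_0=\|z\|^{2m}$ and $f_t=\sK_{G_t}f_{t-1}$ for $1\le t\le m-1$.
\item Choose uniformly $t\in\{0,\dots,m-1\}$ and a multi-index $\nu$ with $|\nu|=2(m-t)-2$. Write $\partial^\nu f_t=z^\top M_\nu z$ with $M_\nu$ symmetric. By a fair coin, let $M$ be $v_0v_0^\top$ or $M_\nu/\|M_\nu\|_F$.
\item Choose $s\in[0,1]$ uniformly and compute $Q=\sum_{i\in R}(\Phi_0(a_i)-\Phi_s(a_i))$.
\item Output one of three unit vectors at random: $v_0$, or an eigenvector of $\re Q$ or of $\im Q$ for an eigenvalue of largest absolute value.
\end{enumerate}
\end{algo}

Let $V_r$ be the span of the eigenvectors of $Y$ with eigenvalues within $L_0r^2$ of $E_+$. Let $\bar Y=Y$ in the Wigner model and $\bar Y=Y-I$ in the Wishart model. The constants $L_0,K,r_1,C$ are fixed in Section~\ref{sec:alg}. In both algorithms, vectors that cannot be normalized are replaced by arbitrary unit vectors.

\begin{algo}[Recovery]\label{alg:main}
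Input: $Y$, $k$, $\eps$.
\begin{enumerate}
\item Set $m=\lceil K\max(1,\eps^2\rho^2n)\rceil$. Let $U$ be an $n\times d$ orthonormal basis of $V_\eps$. Set $X=U\Omega$ with $\Omega=(H^\top H)^{1/2}O$, where $H$ is an $(n-1)\times d$ standard Gaussian matrix and $O$ is an independent Haar orthogonal matrix.
\item Repeat $(n/m)^{Cm}$ times: run Algorithm~\ref{alg:trial} on $(X+H')/\sqrt2$, with a fresh standard Gaussian $H'$, and for its output $v$ add $Xv/\|Xv\|$ to a list.
\item For $r=\eps,2\eps,4\eps,\dots$ up to $r_1$: for each $v$ currently in the list, add the normalized projection $v^+$ of the entrywise sine $\sin(\sqrt n\,v)$ onto $V_r\cap v^\perp$.
\item Truncate each listed vector to its $Ck$ largest entries in absolute value, and normalize. Among these, let $v$ maximize $v^\top\bar Yv$.
\item Output $\hat x$, the normalized truncation of $\bar Yv$ to its $k$ largest entries in absolute value.
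\end{enumerate}
\end{algo}

\begin{theorem}[Recovery]\label{thm:alg}
Fix $\delta\in(0,1/3)$, and in the Wishart model assume $\delta\le\gamma\le1/\delta$. There are constants $c_0,C_0>0$ for which the following holds in both models. Let $x$ be any unit vector with at most $k=\rho n$ nonzero entries, and let
\begin{equation}\label{eq:eps}
\max\big\{|1-\hat\lambda|,\;C_0\rho^2,\;n^{-1/3+\delta}\big\}\le\eps\le c_0,
\qquad \ell=\lceil\eps^2\rho^2n\rceil .
\end{equation}
Then Algorithm~\ref{alg:main} runs in time $(n/\ell)^{O(\ell)}$, and with probability at least $1-n^{-5}$,
\[
1-\la\hat x,x\ra^2\le C\rho\log(e/\rho).
\]
\end{theorem}

\begin{remark}[Runtime]
If $C\sqrt n\le k\le n^{5/6-\delta}$ and $|1-\hat\lambda|\le\sqrt n/k$, we may take $\eps=\sqrt n/k$. Then $\ell=1$, and the runtime is polynomial with a fixed exponent.
\end{remark}

For spikes of the kind considered in \cite{DKWB}, we also get exact recovery.

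\begin{corollary}[Support and sign recovery]\label{cor:exact}
In Theorem~\ref{thm:alg}, suppose also that $\eps\le c_0/2$, that $k\ge\sqrt n$, and that the nonzero entries satisfy $1/(A\sqrt k)\le|x_i|\le A/\sqrt k$ for a fixed $A$. If $\rho\le c/(A^2\log n)$, then the support and signs of $x$ can be found, up to a global sign, in time $(n/\ell)^{O(\ell)}$ with probability $1-o(1)$.
\end{corollary}

\begin{corollary}[All signal strengths]\label{cor:all}
In the Wigner model, let $0<\lambda\le1$, $\rho\le c$, $1+\ell^*\le ck/\log n$, and $k\notin(n^{5/6-\delta},n^{5/6+\delta})$. Then a unit vector $\hat x$ with $|\la\hat x,x\ra|\ge0.99$ can be found in time $n^{O(1+\ell^*)}$ with probability $1-o(1)$.
\end{corollary}

\subsection{Low-Degree Likelihood in the Wigner Model}

Let $\PP$ be the spiked Wigner model with $x$ uniform among the vectors having exactly $k$ nonzero entries, each equal to $\pm1/\sqrt k$. Let $\Sp$ be the same model with $x$ uniform on the sphere. The eigenvalues $\Lambda$ have the same law under $\PP$ and $\Sp$, and under $\Sp$ the matrix $O$ is Haar distributed and independent of $\Lambda$. Write $L_\Lambda(O)=d\PP/d\Sp$, and let $L_\Lambda^{\le D}$ be its projection in $L^2(\mathrm{Haar})$ onto the polynomials of degree at most $D$.

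\begin{theorem}[Lower bound]\label{thm:low}
There is an absolute constant $c>0$ with the following property. Let $0<\lambda_n\le1$ and $\rho_n\le c$, and suppose that $D^*/\log^4n\to\infty$. If $D\le c\min(D^*,n)$, then $\|L_\Lambda^{\le D}-1\|\to0$ in probability. Consequently, every $f$ of eigenvector degree at most $D$ satisfies
\[
|\EE_\PP f-\EE_\Sp f|\le o(1)\cdot\big(\sqrt{\Var_\PP f}+\sqrt{\Var_\Sp f}\,\big).
\]
\end{theorem}

\begin{remark}
This testing problem is no harder than recovery when $\rho\log(e/\rho)\le c\lambda^2$. Indeed, truncating a good estimate of $x$ gives an $O(k)$-sparse unit vector $v$ with $v^\top Yv\ge c'\lambda$. Under $\Sp$, with high probability, all such vectors have $v^\top Yv=O(\sqrt{\rho\log(e/\rho)})$. Note also that the coefficients of the $f_t$ in our algorithm have eigenvector degree at most $4m$. Near $\lambda=1$ this is $O(D^*)$ for the best choice of $\eps$, outside the window $k=n^{5/6\pm\delta}$.
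\end{remark}

\section{Proofs for the Algorithms}\label{sec:alg}

Assume \eqref{eq:eps}. We choose $K$ large, and afterwards $C_0$ large and $c_0$ small. The constants $c,C$ in our estimates do not depend on these three. In particular, $\eps$ and $\rho$ may be taken as small as we need.

Until Section~\ref{sec:final} we replace $\rho$ by $\max(\rho,1/(\eps\sqrt n))$ and set $k=\rho n$. This preserves \eqref{eq:eps}, because $n\eps^3\to\infty$. It also gives $m\asymp K\eps^2\rho^2n$ and $m\ge K\eps^2\rho^2n$.

\subsection{The Eigenvectors Near the Edge}

Let $\mathfrak s(z)$ be the Stieltjes transform of the semicircle or Marchenko--Pastur law. We use the isotropic local law of \cite{KY} (Wigner) and \cite{BEKYY} (Wishart). It states that for fixed $\omega>0$, a deterministic unit vector $v$, and $z=E_++\ii\eta$ with $n^{-1+\omega}\le\eta\le1$,
\begin{equation}\label{eq:local}
|v^\top(W-z)^{-1}v-\mathfrak s(z)|\le n^\omega\Big(\sqrt{\frac{\im\mathfrak s(z)}{n\eta}}+\frac1{n\eta}\Big)
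\end{equation}
with probability at least $1-n^{-20}$ for large $n$.

\begin{lemma}\label{lem:edge}
There are constants $L_0,c_1,C_1,r_0$ such that, for each $r\in[\eps,r_0]$, with probability $1-O(n^{-10})$,
\[
\dim V_r\le C_1nr^3,\qquad c_1r\le\|P_{V_r}x\|^2\le C_1r .
\]
\end{lemma}

\begin{proof}
Let $z=E_++\ii r^2$, where $r\ge\eps$ is at most a small constant. The explicit formulas for $\mathfrak s$ give
\[
\mathfrak s(z)=\mathfrak s(E_+)+ae^{\ii\pi/4}r+O(r^2),\qquad a\asymp1,
\]
with $\mathfrak s(E_+)=-1$ or $-1/(\sqrt\gamma+\gamma)$, respectively. Since $nr^3\ge n^{3\delta}$, the error in \eqref{eq:local} with $\omega=\delta$ is $o(r)$.

Put $g=x^\top(W-z)^{-1}x$ and $g_Y=x^\top(Y-z)^{-1}x$. By the Sherman--Morrison formula, $1/g_Y$ equals $1/g+\lambda$ in the Wigner model and $(1+\beta)/g+\beta z$ in the Wishart model. Hence
\[
1/g_Y=h-a'e^{\ii\pi/4}r+O(r^2)+o(r),
\]
where $a'\asymp1$ and $h$ is $\lambda-1$ or $(1+\sqrt\gamma)(\beta-\sqrt\gamma)$. As $h$ is real and $O(r)$, we get $\im g_Y\asymp1/r$. If $\nu_x$ is the spectral measure of $Y$ at $x$, this says that
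\[
F(r):=\int\frac{r^4}{(t-E_+)^2+r^4}\,d\nu_x(t)\asymp r .
\]
For $|t-E_+|\ge L_0r^2$, the integrand of $F(r)$ is at most $2L_0^{-2}$ times that of $F(\sqrt{L_0}\,r)$. Therefore
\[
F(r)-2L_0^{-2}F(\sqrt{L_0}\,r)\le\|P_{V_r}x\|^2\le2F(\sqrt{L_0}\,r),
\]
and both sides are of order $r$ for a large constant $L_0$. Finally, $Y-W$ has rank at most $2$, so
\[
\dim V_r\le4+2L_0r^2\im\mathrm{tr}\,(W-E_+-\ii L_0r^2)^{-1}\le C_1nr^3
\]
by \eqref{eq:local} applied to the coordinate vectors.
\end{proof}

The law of $Y$ is invariant under conjugation by orthogonal maps fixing $x$. So, conditionally on its dimension and on $\|P_{V_r}x\|$, the space $V_r$ is uniform among the subspaces with these two parameters. We use this to turn $V_\eps$ into a sample with independent rows.

Let $\sM(b,\tau,u)$ be the law of an $n\times d$ matrix with independent rows $a_i\sim\sN(b_iu,I_d-\tau uu^\top)$, where $u$ is a unit vector. Call this law \emph{admissible} if $b$ is a positive multiple of $x$ and
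\[
d\le\bar d:=C_1n\eps^3,\qquad\|b\|^2\asymp\eps n,\qquad0\le\tau\le C\eps .
\]

\begin{lemma}\label{lem:gauss}
Condition on $d=\dim V_\eps$ and $\kappa=\|P_{V_\eps}x\|^2$, and assume that they satisfy the bounds of Lemma~\ref{lem:edge}. Then $X$ can be coupled with a pair $(X^\circ,u)$ such that, given $u$, the matrix $X^\circ$ has an admissible law $\sM(b,\tau,u)$, and $\|X-X^\circ\|_F\le C\sqrt{\log n}$ with probability $1-O(n^{-10})$.
\end{lemma}

\begin{proof}
Define $\kappa_0$ by $\kappa=\kappa_0+(1-\kappa_0)\frac{d-1}{n-1}$, so that $\kappa_0\asymp\eps$. Let $g\sim\sN(0,I_n)$ and
\[
y=\sqrt{\kappa_0}\,x+\sqrt{1-\kappa_0}\,P_{x^\perp}g/\|P_{x^\perp}g\| .
\]
Let $U'$ be a uniformly random orthonormal $(d-1)$-frame in $y^\perp$, let $V'$ be the span of $[y,U']$, and put $X'=[y,U']\Omega$ with $\Omega$ independent of $(g,U')$.

We first identify the law of $X'$. By the Bartlett decomposition, $\Omega$ has the law of $BO$, where $O$ is Haar and $B$ is upper triangular with independent entries: $\chi_{n-d},\dots,\chi_{n-1}$ on the diagonal and standard Gaussians above it. The lower right $(d-1)\times(d-1)$ block of $B$ is the Bartlett factor of a Wishart matrix with $n-1$ degrees of freedom. Multiplied by $U'$ on the left and by a Haar matrix on the right, it becomes a standard Gaussian matrix with columns in $y^\perp$. The first row of $B$ supplies independent Gaussian components along $y$. So we may write $X'=[\chi_{n-d}\,y,\,H]\,O$, with $H$ standard Gaussian of size $n\times(d-1)$ and with $\chi_{n-d},g,H,O$ independent.

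Put $b=\sqrt{\kappa_0(n-d)}\,x$, $1-\tau=(1-\kappa_0)(n-d)/n$, $u=O^\top e_1$, and $X^\circ=[b+\sqrt{1-\tau}\,g,\,H]\,O$. Given $u$, the matrix $X^\circ$ has the admissible law $\sM(b,\tau,u)$. Concentration of $\chi$ variables gives $\|X'-X^\circ\|_F\le C\sqrt{\log n}$.

It remains to correct the overlap. We have $\|P_{V'}x\|^2=\kappa_0+(1-\kappa_0)\,\mathrm{Beta}(\frac{d-1}2,\frac{n-d}2)$, which is within $C\sqrt{\bar d\log n}/n$ of $\kappa$. Hence a rotation $\mathcal R$ in the plane of $x$ and $P_{V'}x$, by an angle at most $C\sqrt{\log n/n}$, makes $\|P_{\mathcal RV'}x\|^2$ equal to $\kappa$. The law of $\mathcal RV'$ is invariant under orthogonal maps fixing $x$, so it is the law of $V_\eps$. The law of $\Omega$ is left-invariant, so the choice of basis is irrelevant, and $\mathcal RX'$ has the law of $X$. Finally, $\mathcal R-I$ has rank at most $2$ and $\|X'\|\le C\sqrt n$, so $\|\mathcal RX'-X'\|_F\le C\sqrt{\log n}$. Each bound used fails with probability $O(n^{-10})$.
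\end{proof}

\subsection{Analysis of One Trial}

\begin{proposition}\label{prop:trial}
On an input with admissible law $\sM(b,\tau,u)$, Algorithm~\ref{alg:trial} outputs $v$ with $\la v,u\ra^2\ge1/2$ with probability at least $(n/m)^{-Cm}$.
\end{proposition}

The proof occupies this subsection. The key parameter is
\begin{equation}\label{eq:zeta}
\zeta:=m/\bar d\asymp K\rho^2/\eps,
\end{equation}
which is at most $1$ if $C_0$ is large. We will obtain a matrix $M$ with $|u^\top Mu|\ge c\sqrt\zeta$ and then round it.

\paragraph{Large entries.}
With probability at least $(n/m)^{-Cm}$, the set $S$ indexes the $m$ largest values of $|b_i|$ and $\la\xi,b_S\ra\ge\|b_S\|/2$. Condition on such $S$ and $\xi$. The vector $\sum_{i\in S}\xi_ia_i$ has law $\sN(\la\xi,b_S\ra u,I-\tau uu^\top)$. So with probability at least $1/4$,
\[
\la v_0,u\ra^2\ge\frac{\|b_S\|^2}{\|b_S\|^2+8\bar d}.
\]
If $\|b_S\|^2\ge8\bar d$, the proposition follows. We therefore assume that $\|b_S\|^2<8\bar d$. If $\|b_S\|^2\ge\sqrt\zeta\,\bar d$, then $M=v_0v_0^\top$ satisfies $u^\top Mu\ge\sqrt\zeta/9$. Otherwise,
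\begin{equation}\label{eq:light}
b_i^2\le\sqrt\zeta\,\bar d/m=\zeta^{-1/2}\qquad\text{for all }i\notin S .
\end{equation}

\paragraph{The random partition.}
Let $\mathcal I=\{i\notin S:b_i^2\ge\|b\|^2/(4k)\}$. Since $8\bar d\le C\eps^2\|b\|^2$, we have $\|b_{\mathcal I}\|^2\ge\|b\|^2/2$, and $b_i^2\le C\eps^2\|b\|^2/m$ for $i\notin S$. Call a group $G$ \emph{good} if
\[
\|b_{G\cap\mathcal I}\|^2\ge\|b\|^2/(16m)\qquad\text{and}\qquad|G|+\|b_G\|^2\le100n/m .
\]
Call $R$ good if $\|b_{R\cap\mathcal I}\|^2\ge\|b\|^2/8$. By the inequalities of Chebyshev and Markov, each of these sets is good with probability at least $0.99$. So with probability at least $1/2$, the set $R$ and at least $m$ groups are good. By symmetry, $R,G_1,\dots,G_m$ are all good with probability at least $4^{-m}/2$. Condition on such a partition.

\paragraph{The iteration.}
Give polynomials the Fischer norm, for which monomials are orthogonal and $\fn{z^\alpha}^2=\alpha!$. This norm is invariant under orthogonal changes of variables, and multiplication by $z_j$ is adjoint to $\partial_j$. For $f$ homogeneous of degree $p$,
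\begin{equation}\label{eq:fischer}
\fn{z_jf}^2=\fn f^2+\fn{\partial_jf}^2,
\qquad
\sum_{|\nu|=l}\frac{\fn{\partial^\nu f}^2}{\nu!}=\binom pl\fn f^2 .
\end{equation}
The definitions of $f_0$ and $\sK_G$ are also independent of coordinates, so in the next two lemmas we take $u=e_1$.

\begin{lemma}\label{lem:step}
Assume \eqref{eq:light} and let $G$ be good. Then $\EE\sK_G=\theta\,z_1\partial_1^3$ for some $\theta=\theta_G>0$. For every fixed homogeneous $f$ of degree at most $2m$,
\[
\EE\fn{\sK_Gf}^2\le C\theta^2\big(m^2\fn{\partial_1^2f}^2+K^{-1/2}\zeta m^4\fn f^2\big).
\]
\end{lemma}

\begin{proof}
The generating function of the Hermite polynomials gives
\[
T_G=\sum_{|\alpha|=4}\frac{24}{\alpha!}h_\alpha z^\alpha,\qquad h_\alpha=\sum_{i\in G}\prod_j\He_{\alpha_j}(a_{ij}).
\]
Two distinct multi-indices of size $4$ differ in a coordinate $j\ge2$, where the $a_{ij}$ are standard Gaussian. So the $h_\alpha$ are orthogonal in $L^2$, and only $h_{4e_1}$ has nonzero mean. This mean is
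\[
\theta=\sum_{i\in G}(b_i^4-6\tau b_i^2+3\tau^2)\ge\frac12\sum_{i\in G}b_i^4-15\tau^2|G| .
\]
Goodness gives $\sum_Gb_i^4\ge c\eps^2n/(\rho m)$, while $\tau^2|G|\le C\eps^2n/m$. As $\rho$ is small, $\theta\ge\frac14\sum_Gb_i^4$. Using \eqref{eq:zeta}, we deduce that
\begin{equation}\label{eq:theta}
\zeta\theta\ge\frac c{\eps\rho},\qquad\frac nm\le\frac CK(\zeta\theta)^2,\qquad\zeta^{3/2}\theta\ge c\sqrt K .
\end{equation}

Let $\sigma_l$ be the maximum of $\EE h_\alpha^2$ over $\alpha$ with $\alpha_1=l$. For $l\le3$ we have $\sigma_l\le C\sum_G(1+b_i^{2l})$, and $\sigma_4\le\theta^2+C\sum_G(1+b_i^8)$. By goodness and \eqref{eq:light}, $\sigma_0,\sigma_1\le Cn/m$ and $\sigma_2,\sigma_3\le C(n/m+\zeta^{-1/2}\theta)$. So \eqref{eq:theta} yields
\begin{equation}\label{eq:sigma}
\sigma_0,\sigma_1\le CK^{-1}\zeta^2\theta^2,\qquad
\sigma_2,\sigma_3\le CK^{-1/2}\zeta\theta^2,\qquad
\sigma_4\le C\theta^2 .
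\end{equation}
By orthogonality, and then by \eqref{eq:fischer} and $d+2m\le3m/\zeta$,
\[
\EE\fn{\sK_Gf}^2\le C\sum_{|\nu|=3}\sum_{j=1}^d\EE h_{\nu+e_j}^2\,\fn{z_j\partial^\nu f}^2
\le Cm\sum_{|\nu|=3}\big(\sigma_{\nu_1+1}+\sigma_{\nu_1}/\zeta\big)\fn{\partial^\nu f}^2 .
\]
For $\nu_1\ge2$ the bracket is at most $C\theta^2$, and the corresponding $\fn{\partial^\nu f}^2$ sum to at most $2m\fn{\partial_1^2f}^2$. For $\nu_1\le1$ the bracket is at most $CK^{-1/2}\zeta\theta^2$, and the corresponding $\fn{\partial^\nu f}^2$ sum to at most $8m^3\fn f^2$.
\end{proof}

The next lemma is the heart of the argument. If no iterate were correlated with $u$, the norms of the iterates would grow more slowly than their means do.

\begin{lemma}\label{lem:pigeon}
Assume \eqref{eq:light}. With probability at least $(n/m)^{-Cm}$, the matrix $M_\nu$ in Step~4 of Algorithm~\ref{alg:trial} satisfies $|u^\top M_\nu u|>c\sqrt\zeta\,\|M_\nu\|_F$.
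\end{lemma}

\begin{proof}
Let $\eta$ be a small constant and take $K\ge\eta^{-2}$. We claim that for some $t\le m-1$,
\begin{equation}\label{eq:claim}
\EE\fn{\partial_1^2f_t}^2>\eta\zeta m^2\,\EE\fn{f_t}^2 .
\end{equation}
Suppose not. Since $f_{t-1}$ is independent of the rows in $G_t$, Lemma~\ref{lem:step} gives $\EE\fn{f_t}^2\le C\eta\zeta m^4\theta_{G_t}^2\EE\fn{f_{t-1}}^2$. Applying the Laplacian $m$ times shows that
\[
\fn{f_0}^2=\prod_{i=1}^m2i(d+2i-2)\le(6m^2/\zeta)^m .
\]
With $\Theta=\prod_{t=1}^{m-1}\theta_{G_t}$, we conclude that
\[
\EE\fn{\partial_1^2f_{m-1}}^2\le\eta\zeta m^2\,(C\eta\zeta m^4)^{m-1}(6m^2/\zeta)^m\,\Theta^2\le(C\eta m^6)^m\Theta^2 .
\]
On the other hand, $\partial_1^2f_{m-1}$ is a scalar, and only the monomial $z_1^{2m}$ of $f_0$ contributes to its mean:
\[
\EE\,\partial_1^2f_{m-1}=\Theta\,\partial_1^2(z_1\partial_1^3)^{m-1}z_1^{2m}\ge(m!)^3\Theta\ge(m/e)^{3m}\Theta .
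\]
These two bounds are incompatible if $C\eta<e^{-6}$. This proves \eqref{eq:claim}.

Fix such a $t$. Put $A=\fn{\partial_1^2f_t}^2$ and $A'=\frac12\eta\zeta m^2\fn{f_t}^2$. The coefficients of $f_t$ are polynomials of degree at most $4m$ in Gaussian variables, so hypercontractivity gives $\EE A^2\le9^{4m}(\EE A)^2$. By \eqref{eq:claim}, $\EE[A\one_{A>A'}]\ge\EE A/2$. Cauchy--Schwarz now gives $\Pr[A>A']\ge9^{-4m}/4$.

Return to the coordinates used by the algorithm. Summing over the $\nu$ allowed in Step~4 and using \eqref{eq:fischer},
\[
\sum_\nu\frac{4(u^\top M_\nu u)^2}{\nu!}=A,\qquad\sum_\nu\frac{2\|M_\nu\|_F^2}{\nu!}\le2m^2\fn{f_t}^2 .
\]
So if $A>A'$, some $\nu$ has $(u^\top M_\nu u)^2>\eta\zeta\|M_\nu\|_F^2/8$. There are at most $(n/m)^{Cm}$ pairs $(t,\nu)$.
\end{proof}

\paragraph{Rounding.}
In both remaining cases, with probability at least $(n/m)^{-Cm}$ we obtain a matrix $M$ with $\|M\|_F=1$ and $|u^\top Mu|\ge c\sqrt\zeta$, independently of the rows in $R$. The following lemma completes the proof of Proposition~\ref{prop:trial}.

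\begin{lemma}\label{lem:round}
For such an $M$, with probability at least $c$, one of the two eigenvectors in Step~6 satisfies $\la v,u\ra^2\ge1/2$.
\end{lemma}

\begin{proof}
Each eigenvalue $\mu\in[-1,1]$ of $M$ gives an eigenvalue $\omega=s(\ii\mu-\mu^2)/4$ of $s\Xi$. It lies in the disc $\re\omega+2|\omega|^2\le0$, so $\re\frac\omega{1+2\omega}\le0$. Also $|1+2\omega|\ge1-\mu^2/2$. Since $\sum\mu^2=1$, it follows that $|w_s|\le\sqrt2$ and $\|J\|\le2$. Put $\chi_1=u^\top\Xi u$ and $\chi=s\chi_1$. The disc is convex, so $\re\chi\le-2|\chi|^2$. Moreover $c\sqrt\zeta\le|\chi_1|\le1/2$.

\emph{The mean.} For standard Gaussian $g$, diagonalizing $M$ gives $\EE w_s(y+g)=\exp(s\,y^\top\Xi y)$. By Gaussian integration by parts, multiplying this expectation by $y$ corresponds to applying $a-\nabla$ to $w_s(a)$. Doing so twice gives
\begin{equation}\label{eq:phi}
\EE\Phi_s(y+g)=\exp(s\,y^\top\Xi y)\,yy^\top .
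\end{equation}
Our rows have variance $1-\tau$ in the direction $u$. With $j=(1+2\tau\chi)^{-1}$, we claim that
\[
\EE\Phi_s(a_i)=j^{3/2}(jb_i^2-\tau)\,e^{j\chi b_i^2}\,uu^\top .
\]
Indeed, regard both sides as functions of $b_i$ and convolve them with $\sN(0,\tau)$. By \eqref{eq:phi} and its one-dimensional case, both become $b_i^2e^{\chi b_i^2}uu^\top$. Gaussian convolution is injective on functions of polynomial growth, which proves the claim. In particular, $\EE Q=q(s)uu^\top$ for a scalar $q(s)$, where $s$ is held fixed.

Put $\sB=\sum_{i\in R}b_i^2\min(1,b_i^2|\chi_1|)$. As $R$ is good, \eqref{eq:zeta} gives
\begin{equation}\label{eq:B}
\sB\ge c\eps n\min(1,\eps|\chi_1|/\rho)\ge c\min(\eps^{-1/2},\sqrt K)\,\sqrt{n\bar d}.
\end{equation}
We have $|j-1|\le C\tau|\chi|$, so the segment from $\chi$ to $j\chi$ has real part at most $-|\chi|^2$. Hence
\[
|e^{j\chi b_i^2}-e^{\chi b_i^2}|\le C\tau b_i^2|\chi|^2e^{-b_i^2|\chi|^2}\le C\tau\min(1,b_i^2|\chi_1|).
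\]
Also $|1-j^{3/2}e^{j\chi b_i^2}|\le C|\chi_1|(\tau+b_i^2)$. Summing over $R$ and using the first inequality in \eqref{eq:B},
\[
\Big|q(s)-\sum_{i\in R}b_i^2\big(1-e^{s\chi_1b_i^2}\big)\Big|\le C\eps\big(\sB+\eps n|\chi_1|\big)\le C(\eps+\rho)\sB .
\]

Consider $\psi(\omega)=\int_0^1(1-e^{s\omega})\,ds=1-(e^\omega-1)/\omega$ on the half-plane $\re\omega\le0$. Its real part is positive for $\omega\ne0$. It is asymptotic to $-\omega/2$ at $0$ and tends to $1$ at infinity. So $|\psi(\omega)|\asymp\min(1,|\omega|)$. The product $\im\psi(\omega)\cdot\im\omega$ is nonpositive, because $e^{s\re\omega}$ is nonincreasing in $s$. Thus the numbers $\psi(\chi_1b_i^2)$ all lie in one quadrant, and $|\int_0^1q(s)\,ds|\ge c\sB$. Since $|q(s)|\le C\sB$ for every $s$, we have $|q(s)|\ge c\sB$ with probability at least $c$ over $s$.

\emph{The fluctuations.} Fix $s$ and write $a_i=b_iu+g_i$. Let $w_i$ denote either $w_s(a_i)$ or $1$. Since $\|J\|\le2$, it suffices to bound the centered versions of
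\[
\sum_Rw_i,\qquad\sum_Rw_ib_i^2,\qquad\sum_Rw_ib_ig_i,\qquad\sum_Rw_ig_ig_i^\top .
\]
The first two have variance at most $Cn\bar d$, because $b_i^2\le8\bar d$ and $\|b\|^2\le n$. For the last two, apply Lemma~\ref{lem:bern} to real and imaginary parts, with a union bound over a $1/4$-net of the sphere in $\RR^d$. We find that $\|Q-\EE Q\|\le C\sqrt{n\bar d}$ with probability at least $1/2$.

By \eqref{eq:B}, this is at most $|q(s)|/10$ when $K$ is large and $\eps$ is small. One of $\re Q$ and $\im Q$ then equals $q'uu^\top+E'$ with $q'$ real and $\|E'\|\le|q'|/4$. Its leading eigenvector satisfies $|q'|\la v,u\ra^2\ge|q'|-2\|E'\|$.
\end{proof}

\subsection{Amplification and Boosting}

\begin{lemma}\label{lem:amp}
There is a constant $c_2\le c_1/8$ such that, with probability $1-O(n^{-10})$, Step~2 of Algorithm~\ref{alg:main} produces a unit vector $v\in V_\eps$ with $\la v,x\ra^2\ge c_2\eps$.
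\end{lemma}

\begin{proof}
Use the coupling of Lemma~\ref{lem:gauss} and condition on $u$. For a fixed matrix $X_0$, let $\pi(X_0)$ be the probability that a trial on $(X_0+H')/\sqrt2$ returns $v$ with $\la v,u\ra^2\ge1/2$. The matrix $(X^\circ+H')/\sqrt2$ has the admissible law $\sM(b/\sqrt2,\tau/2,u)$. By Proposition~\ref{prop:trial}, $\EE\pi(X^\circ)\ge p:=(n/m)^{-Cm}$. So $X^\circ$ lies in the set $\{\pi\ge p/2\}$ with probability at least $p/2$.

The matrix $X^\circ$ is a $1$-Lipschitz image of a standard Gaussian vector. By Gaussian concentration and Lemma~\ref{lem:gauss}, with probability $1-O(n^{-10})$ there is $X_0$ with $\pi(X_0)\ge p/2$ and $\|X-X_0\|_F^2\le C\log(n/p)$. A Gaussian change of measure and Cauchy--Schwarz give
\[
\pi(X)\ge\pi(X_0)^2\exp(-\|X-X_0\|_F^2)\ge(p/n)^C .
\]
So $(n/m)^{Cm}$ repetitions, with $C$ large, include a success with probability $1-O(n^{-10})$.

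With the same probability, $\|X\|\le C\sqrt n$ and $X^\top x$ is within $C\sqrt{\bar d}$ of $\|b\|u$. A successful $v$ then has $|\la Xv,x\ra|\ge\|b\|/\sqrt2-C\sqrt{\bar d}\ge c\sqrt{\eps n}$.
\end{proof}

\begin{lemma}\label{lem:boost}
There is a constant $r_1\le r_0$ such that, for each $r\in[\eps,r_1]$, the following holds with probability $1-O(n^{-10})$. For every unit $v\in V_r$ with $\la v,x\ra^2\ge c_2r$, one of $v$ and $v^+$ has squared inner product at least $2c_2r$ with $x$.
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:edge}, and put $d'=\lceil C_1nr^3\rceil$ and $\Delta=r^{3/2}$. Given its dimension, $P_{x^\perp}V_r$ is a uniformly random subspace of $x^\perp$. So we can couple $V_r$ with an $n\times d'$ standard Gaussian matrix $H$ in such a way that $V_r$ lies in the column span of $[x,H/\sqrt n]$. With probability $1-O(n^{-10})$, the Gram matrix of these columns is within $C\Delta$ of the identity and the conclusion of Lemma~\ref{lem:chain} holds.

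Take orthogonal unit vectors $v=\alpha x+H\xi/\sqrt n$ and $v'=\alpha'x+H\xi'/\sqrt n$ in $V_r$. Up to errors $O(\Delta)$, we have $\alpha=\la v,x\ra$, $\alpha'=\la v',x\ra$, and $\la\xi,\xi'\ra=-\alpha\alpha'$. Put $y_i=\alpha\sqrt n\,x_i$. Lemma~\ref{lem:chain} and Gaussian integration give
\begin{align*}
\frac{\la\sin(\sqrt n\,v),v'\ra}{\sqrt n}
&=e^{-\|\xi\|^2/2}\Big(\frac{\alpha'}{\sqrt n}\sum_ix_i\sin y_i+\frac{\la\xi,\xi'\ra}n\sum_i\cos y_i\Big)+O(\Delta)\\
&=-\Gamma\la v',x\ra+O(\Delta),
\end{align*}
where $\Gamma=O(1)$ depends only on $v$ and is given by
\[
\Gamma=\frac{e^{-\|\xi\|^2/2}}\alpha\Big(\frac1n\sum_i(y_i^2-y_i\sin y_i)-\frac{\alpha^2}n\sum_i(1-\cos y_i)\Big).
\]
We have $y^2-y\sin y\ge cy^2\min(1,y^2)$, and the entries with $x_i^2\ge1/(2k)$ carry at least half the mass of $x$. So the first term in the bracket is at least $c\alpha^2\min(1,\alpha^2/\rho)$. The second is at most $\alpha^2\min(\alpha^2,2\rho)$, which is smaller by a factor $O(\rho)$. Since $\alpha^2\ge cr$, we obtain $|\Gamma|\ge c\sqrt r\min(1,r/\rho)$.

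If $\la v,x\ra^2\ge c_1r/2$, we are done. Otherwise the projection $P$ onto $V_r\cap v^\perp$ satisfies $\|Px\|^2\ge c_1r/2$. We have shown that $P\sin(\sqrt n\,v)/\sqrt n$ is within $C\Delta$ of $-\Gamma Px$, and
\[
|\Gamma|\,\|Px\|/\Delta\ge c\min\big(r^{-1/2},\sqrt r/\rho\big).
\]
The right side exceeds any given constant when $C_0\rho^2\le r\le r_1$, for suitable $C_0$ and $r_1$. Hence $\la v^+,x\ra^2\ge\|Px\|^2/2\ge c_1r/4\ge2c_2r$.
\end{proof}

\subsection{Final Steps}\label{sec:final}

We now return to the original values of $k$ and $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The spaces $V_r$ are nested. By Lemmas~\ref{lem:amp} and~\ref{lem:boost}, after Step~3 the list contains a unit vector $v$ with $\la v,x\ra^2\ge c_3:=c_2r_1$. Truncate it to its $k'=\lceil4k/c_3\rceil$ largest entries. The discarded entries are at most $1/\sqrt{k'}$ in absolute value, so $\la v,x\ra$ changes by at most $\sqrt{k/k'}\le\sqrt{c_3}/2$.

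Write $\bar Y=\vartheta xx^\top+E'$, where $\vartheta\asymp1$ is $\lambda$ or $\beta$, and $E'$ is $W$ or $\Sigma^{1/2}(W-I)\Sigma^{1/2}$. The standard net bound shows that, with probability $1-O(n^{-10})$,
\[
|v^\top E'v'|\le\eps':=C\sqrt{\rho\log(e/\rho)}\qquad\text{for all $2k'$-sparse unit vectors }v,v' .
\]
So the vector $v$ chosen in Step~4 has $\la v,x\ra^2\ge c_3/4-C\eps'\ge c_3/8$. Let $T$ be the union of the supports of $x$ and $\hat x$. On $T$, the vector $\bar Yv$ is within $\eps'$ of the $k$-sparse vector $\vartheta\la v,x\ra x$. Its truncation is a best $k$-sparse approximation, so it is within $2\eps'$ of that vector. This gives the error bound. The total failure probability is $O(n^{-10}\log n)$.

The polynomials $f_t$ have at most $\binom{n+2m}{2m}$ coefficients, and Step~3 enlarges the list by a factor at most $n$. The runtime is therefore $(n/m)^{O(m)}=(n/\ell)^{O(\ell)}$.
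\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Deleting row and column $i$ of $Y$, and rescaling, gives a spiked model in which $\hat\lambda$ has changed by $O(1/k)=o(\eps)$. Apply Theorem~\ref{thm:alg} to it with $2\eps$. Extend the output by a zero to get $\hat x^{(i)}$, and align its sign with $\hat x$.

In the Wigner model, up to this choice of sign, $(Y\hat x^{(i)})_i=\lambda\la x,\hat x^{(i)}\ra x_i+\sN(0,1/n)$. In the Wishart model, write the samples as $y^{(l)}=\sqrt\beta\,\omega_lx+g^{(l)}$ with independent standard Gaussian $\omega_l$ and $g^{(l)}$. Then
\[
(Y\hat x^{(i)})_i=x_i\frac{\sqrt\beta}N\sum_l\omega_l\la y^{(l)},\hat x^{(i)}\ra+\frac1N\sum_lg_i^{(l)}\la y^{(l)},\hat x^{(i)}\ra .
\]
The first term is $(\pm\beta+o(1))x_i$ by the same net bound. The second is conditionally Gaussian with variance $O(1/n)$. In both models the noise is $O(\sqrt{\log n/n})$ for all $i$, so thresholding at $c/(A\sqrt k)$ finds the support and signs.
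\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $1-\lambda\le c_0$, take the smallest $\eps$ allowed by \eqref{eq:eps}. The restriction on $k$ gives $\ell=O(1+\ell^*)$.

Otherwise we use the Wigner theorem of \cite{Nov}. In our normalization, it finds $\hat x$ with $|\la\hat x,x\ra|\ge0.99$ in time $n^{O(t)}$, with probability $1-o(1)$, provided that $k\ge Ct\log n$ and $\lambda^2t\ge C\rho^2n\log(2+t/(\rho^2n))$. (Its noise matrix has independent entries, which we arrange by adding an independent antisymmetric Gaussian matrix.) These conditions hold for $t=\lceil C'(1+\ell^*)\rceil$.
\end{proof}

\section{Proofs for the Low-Degree Bound}\label{sec:low}

\subsection{Harmonic Expansion of the Likelihood Ratio}

Let $\QQ$ be the GOE law. The model with spike $x$ has density $L_x=\exp(n\lambda x^\top Yx/2-n\lambda^2/4)$ with respect to $\QQ$. Its average over uniform $x$ is $Z=d\Sp/d\QQ$, a function of $\Lambda$. Note that $\Sp[Z\le a]\le a$ for every $a>0$. Let $h_\Lambda(w)\propto\exp(n\lambda w^\top\Lambda w/2)$ be a probability density with respect to the uniform measure on the sphere. Then $L_\Lambda(O)=\EE_xh_\Lambda(O^\top x)$, where $x$ has the sparse prior.

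Let $\mathcal H_j$ be the space of harmonic forms of degree $j$. Its dimension satisfies $d_j\le(2n)^j/j!$ for $j\le n$. Let $P_j$ be the associated Gegenbauer polynomial, with $P_j(1)=1$. Define
\[
A_j=\EE P_j(\la x,x'\ra),\qquad B_j(\Lambda)=\EE P_j(\la w,w'\ra),
\]
where $x,x'$ are independent draws from the sparse prior and $w,w'$ are independent draws from $h_\Lambda$.

\begin{lemma}\label{lem:expand}
We have $\|L_\Lambda^{\le D}-1\|^2=\sum_{j=1}^Dd_jA_jB_j(\Lambda)$. Only even $j\ge4$ contribute.
\end{lemma}

\begin{proof}
The component of $h_\Lambda$ in $\mathcal H_j$ is $h_j=d_j\EE_wP_j(\la w,\cdot\ra)$, and its squared norm is $d_jB_j$. The function $O\mapsto\EE_xh_j(O^\top x)$ is a matrix coefficient of the irreducible representation $\mathcal H_j$ of the orthogonal group. By Schur orthogonality, its squared norm is $d_jA_jB_j$. It is a polynomial of degree $j$ in $O$. It is orthogonal to all polynomials of lower degree, because $\mathcal H_j$ does not occur in $(\RR^n)^{\otimes l}$ for $l<j$. Finally, $A_j=0$ for odd $j$ by symmetry, and $A_2=0$ because $\EE xx^\top=I/n$.
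\end{proof}

Let $\Pi$ be the orthogonal projection onto harmonic polynomials in the Fischer inner product. It annihilates multiples of $\|z\|^2$. For unit vectors $v,v'$, we have the classical identity
\begin{equation}\label{eq:zonal}
\big\la\Pi\la v,z\ra^j,\Pi\la v',z\ra^j\big\ra_*=j!\,\varpi_jP_j(\la v,v'\ra),
\qquad\varpi_j=\prod_{i=0}^{j-1}\frac{n-2+i}{n-2+2i}\ge2^{-j}.
\end{equation}
Since $\Pi$ is a contraction, it follows that $A_j\ge0$ and $0\le B_j\le2^j\EE\la w,w'\ra^j$.

\subsection{Estimates of \texorpdfstring{$A_j$}{Aj}}

Put $\mu=\rho^2n$. The fourth root in the next lemma reflects the fact that the sparse and spherical priors first differ in their fourth moments.

\begin{lemma}\label{lem:A}
For $1\le j\le n$, let $s_j>0$ solve $s_je^{s_j}=(j/\mu)^{1/4}$. Then $A_j\le C^jj!\,(ks_j)^{-j}$.
\end{lemma}

\begin{proof}
Let $\mathcal F(z)=\EE e^{\sqrt k\la x,z\ra}$, and let $\mathcal F_j$ be its part of degree $j$. By \eqref{eq:zonal}, $\fn{\Pi\mathcal F_j}^2=k^j\varpi_jA_j/j!$. The sparse prior is the i.i.d.\ prior conditioned on having $k$ nonzero entries. Fourier inversion therefore gives
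\[
\mathcal F(z)=\int_{-\pi}^\pi\frac{e^{-\ii kt}(1-\rho+\rho e^{\ii t})^n}{2\pi\Pr[\mathrm{Bin}(n,\rho)=k]}\prod_{i=1}^n\big(1+\xi_t(\cosh z_i-1)\big)\,dt,
\qquad\xi_t=\frac{\rho e^{\ii t}}{1-\rho+\rho e^{\ii t}} .
\]
Here $|\xi_t|\le2\rho$. The weight in front of the product has $L^1$ norm at most $C$, because $|1-\rho+\rho e^{\ii t}|^n\le e^{-ckt^2}$ and $\Pr[\mathrm{Bin}(n,\rho)=k]\ge c/\sqrt k$.

Fix $\xi=\xi_t$. Multiplying the product by $e^{-\xi\|z\|^2/2}$ does not change its image under $\Pi$. The result is $\prod_i\phi(z_i)$, where
\[
\phi(y)=e^{-\xi y^2/2}\big(1+\xi(\cosh y-1)\big)=1+\sum_{a\ge4}\phi_a\frac{y^a}{a!}.
\]
The coefficients of $\phi$ are dominated by those of $e^{|\xi|y^2/2}(1+|\xi|e^y)$. For a standard Gaussian $g$, this gives $|\phi_a|\le\EE|\sqrt{|\xi|}\,g|^a+|\xi|\,\EE|1+\sqrt{|\xi|}\,g|^a$. So $|\phi_a|^2\le C\rho^24^a+(C\rho a)^a$. For $0<s\le c/\rho$, we deduce that
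\[
\sum_{a\ge4}|\phi_a|^2\frac{s^a}{a!}\le C\rho^2s^4e^{4s}+\sum_{a\ge4}(C\rho s)^a\le C\rho^2s^4e^{4s}.
\]
The Fischer norm is multiplicative over disjoint sets of variables. Hence the part of degree $j$ of $\prod_i\phi(z_i)$ has squared norm at most $s^{-j}\exp(C\mu s^4e^{4s})$. We may take $s=s_j\le\rho^{-1/2}$, for which the exponential is $e^{Cj}$. The triangle inequality in $t$ finishes the proof.
\end{proof}

\subsection{Estimates of \texorpdfstring{$B_j$}{Bj}}

Let $v,v'$ be independent uniform unit vectors, and put $t=\la v,v'\ra$. For a function $\varphi$ and an event $\mathcal A$ depending only on the spectrum, a change of measure gives
\begin{equation}\label{eq:second}
\EE_\Sp\big[Z\one_{\mathcal A}\,\varphi(\la w,w'\ra)\big]
=\EE_\QQ\big[\one_{\mathcal A}L_vL_{v'}\varphi(t)\big]
=\EE\big[\varphi(t)\,e^{n\lambda^2t^2/2}\,\one_{\mathcal A}(W+\lambda vv^\top+\lambda v'v'^\top)\big].
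\end{equation}

\begin{lemma}\label{lem:Bsmall}
If $\lambda\le1/10$, then $\EE_\Sp[ZB_j]\le d_j^{-1/2}(C\lambda)^j$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:second} with $\varphi=P_j$ and the trivial event, and expand the exponential. The powers $t^{2i}$ with $2i<j$ are orthogonal to $P_j$. For the others, use Cauchy--Schwarz with $\EE P_j(t)^2=1/d_j$ and $\EE t^{4i}\le(4i/n)^{2i}$. The total is at most $d_j^{-1/2}\sum_{i\ge j/2}(2e\lambda^2)^i$.
\end{proof}

Near $\lambda=1$ we condition on the top eigenvalue. Put $\eps=1-\lambda$, $q_0=(\log n/n)^{1/3}$, and
\[
\mathcal A=\{\lambda_{\max}(Y)\le2+q_0^2\},\qquad\sE=\mathcal A\cap\{Z\ge1/n\}.
\]
At $\lambda=1$, the variable $n^{2/3}(\lambda_{\max}(Y)-2)$ converges in law \cite{BV}. By monotonicity in $\lambda$, we have $\Sp[\sE]\to1$ for all $\lambda\le1$.

\begin{lemma}\label{lem:B}
Let $j\ge2$ be even, and let $J\ge\max(j,\log n)$. Then
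\[
\EE_\Sp[\one_\sE B_j]\le(Cq_J)^j,\qquad q_J=\min\big\{(J/(n\eps))^{1/2},\,(J/n)^{1/3}\big\}.
\]
\end{lemma}

\begin{proof}
We first show that for $2q_0\le\eta\le1$,
\begin{equation}\label{eq:tail}
\Pr\big[\lambda_{\max}(W+(1+\eta)e_1e_1^\top)\le2+q_0^2\big]\le e^{-cn\eta^3}.
\end{equation}
Householder reduction turns this matrix into a tridiagonal matrix $T$ with independent entries. Its diagonal entries are $\sN(0,2/n)$, with $1+\eta$ added to the first. Its off-diagonal entries are $\chi_{n-i}/\sqrt n$, with mean at least $1-(i+1)/n$. Put $\omega=1/(1+\eta)$ and $\psi=(1,\omega,\dots,\omega^{n-1})$. Summing geometric series,
\[
\EE\,\psi^\top T\psi-(2+q_0^2)\|\psi\|^2\ge\frac{\omega+\omega^{-1}-2-q_0^2}{1-\omega^2}-\frac C{n\eta^2}\ge c\eta .
\]
As a function of the underlying standard Gaussians, $\psi^\top T\psi$ has Lipschitz constant at most $C/\sqrt{n\eta}$. Gaussian concentration proves \eqref{eq:tail}.

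The matrix $\lambda vv^\top+\lambda v'v'^\top$ is positive semidefinite with top eigenvalue $\lambda(1+|t|)$. If $|t|\ge4(\eps+q_0)$, this eigenvalue is at least $1+|t|/2$. Then \eqref{eq:tail} bounds the conditional probability of $\mathcal A$ in \eqref{eq:second} by $e^{-cn|t|^3}$. For smaller $|t|$, we have $|t|^3\le8\eps t^2+(8q_0)^3$. The density of $t$ is at most $C\sqrt n\,e^{-nt^2/2}$, and $1-\lambda^2\ge\eps$. Since $\one_\sE\le nZ\one_{\mathcal A}$, we obtain
\[
\EE_\Sp\big[\one_\sE|\la w,w'\ra|^J\big]\le n^C\sup_{0\le t\le1}t^Je^{-cn(\eps t^2+t^3)}\le n^C(Cq_J)^J .
\]
Now apply H\"older's inequality, using $n^{C/J}\le e^C$ and $B_j\le2^j\EE\la w,w'\ra^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

Let $4\le j\le D$ be even.

Suppose first that $\lambda\ge1/10$. Then $D^*\asymp\max(\eps^2\mu,\rho^6n)$. For small $c$ we have $j\le\mu$, so $s_j\ge(j/\mu)^{1/4}/e$. Put $J=\max(j,\log n)$. Lemmas~\ref{lem:A} and~\ref{lem:B} give
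\[
\EE_\Sp[\one_\sE\,d_jA_jB_j]\le\Big(\frac{Cq_J}{\rho s_j}\Big)^j
\le\Big(\frac{CJ}j\min\Big\{\frac J{\eps^2\mu},\Big(\frac J{\rho^6n}\Big)^{1/3}\Big\}\Big)^{j/4}
\le\Big(\frac{CJ}j\Big(\frac J{D^*}\Big)^{1/3}\Big)^{j/4}.
\]
For $j\le\log n$, the last base is $o(1)$ uniformly, because $D^*/\log^4n\to\infty$. For $\log n<j\le cD^*$, it is at most $1/2$. So the sum over $j$ is $o(1)$.

Suppose next that $\lambda<1/10$. Put $y=j/\mu$ and $y^*=D^*/\mu\asymp\lambda^{-2}\log^2(e/\lambda)$. We have $s_j\ge\frac12\log(1+y^{1/4})$, and the function $y^{1/4}/\log(1+y^{1/4})$ is increasing. Lemmas~\ref{lem:A} and~\ref{lem:Bsmall} give
\[
\EE_\Sp[Z\,d_jA_jB_j]\le\Big(\frac{C\lambda\sqrt y}{\log(1+y^{1/4})}\Big)^j
\le\Big(\Big(\frac y{y^*}\Big)^{1/4}\frac{C\lambda\sqrt{y^*}}{\log(1+(y^*)^{1/4})}\Big)^j
\le\Big(\frac{Cj}{D^*}\Big)^{j/4}.
\]
The sum over $j$ is $O(1/D^*)$, and $Z\ge(D^*)^{-1/2}$ with probability $1-o(1)$.

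In both cases, Lemma~\ref{lem:expand} and Markov's inequality give an event $\sE'$, depending only on $\Lambda$ and of probability $1-o(1)$, on which $\|L_\Lambda^{\le D}-1\|=o(1)$ uniformly. Let $f$ have eigenvector degree at most $D$, and assume without loss of generality that $\EE_\Sp f=0$. By Cauchy--Schwarz, both $\EE_\PP[f\one_{\sE'}]-\EE_\Sp[f\one_{\sE'}]$ and $\EE_\Sp[f\one_{\sE'}]$ are $o(\sqrt{\Var_\Sp f})$. Likewise, $\EE_\PP[f\one_{\sE'}]-\PP[\sE']\,\EE_\PP f=o(\sqrt{\Var_\PP f})$. These three estimates give the last assertion. \qed

\appendix

\section{Concentration Bounds}

\begin{lemma}\label{lem:bern}
Let $\eta_1,\dots,\eta_n$ be independent real random variables with $|\eta_i|\le C(|h_i|+|g_i'|)|g_i|$. Here $h$ is a fixed vector with $\|h\|^2\le n$, and $g_i,g_i'$ are centered Gaussians of variance at most $1$, possibly correlated. Then, with probability at least $1-4e^{-t}$,
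\[
\Big|\sum_i(\eta_i-\EE\eta_i)\Big|\le C'(\sqrt{nt}+t).
\]
\end{lemma}

\begin{proof}
Split $\eta_i$ into its truncation at level $C|h_ig_i|$ and a remainder, which is bounded by $C|g_ig_i'|$. Apply Hoeffding's inequality for subgaussian variables to the first parts, and Bernstein's inequality for subexponential variables to the second.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\log n\le d\le n$, let $g_1,\dots,g_n$ be independent samples from $\sN(0,I_d)$, and let $x$ be a unit vector. Define
\[
\mathcal X(\alpha,\xi,\alpha',\xi')=\frac1n\sum_{i=1}^n\sin\big(\alpha\sqrt n\,x_i+\la g_i,\xi\ra\big)\big(\alpha'\sqrt n\,x_i+\la g_i,\xi'\ra\big).
\]
With probability $1-O(e^{-d})$, we have $|\mathcal X-\EE\mathcal X|\le C\sqrt{d/n}$ simultaneously for all arguments with $|\alpha|,\|\xi\|,\|(\alpha',\xi')\|\le2$.
\end{lemma}

\begin{proof}
By linearity, it suffices to let $(\alpha',\xi')$ range over a $1/2$-net of the unit sphere. Outside an event of probability $O(e^{-n})$, the matrix with rows $g_i$ has norm $O(\sqrt n)$. Then $\mathcal X$ and $\EE\mathcal X$ are $O(1)$-Lipschitz in $\alpha$, so we may restrict $\alpha$ to a grid of mesh $1/n$. This leaves $e^{O(d)}$ choices of $(\alpha,\alpha',\xi')$.

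At $\xi=0$, the variable $\mathcal X-\EE\mathcal X$ is Gaussian with variance at most $1/n$, so a union bound suffices. Chain from $0$ to a general $\xi$ through $2^{-j}$-nets of the ball. There are $e^{O(jd)}$ links $(\xi_1,\xi_2)$ at level $j$, each of length $O(2^{-j})$. Along a link, the $i$th summand changes by at most
\[
|\la g_i,\xi_1-\xi_2\ra|\,\big(\sqrt n\,|x_i|+|\la g_i,\xi'\ra|\big).
\]
By Lemma~\ref{lem:bern} with $t=Cjd$, all centered increments at level $j$ are at most $C2^{-j}(\sqrt{njd}+jd)/n$, except with probability $O(e^{-jd})$. Summing over $j\ge1$ proves the lemma.
\end{proof}

\end{document}
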